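\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\Li}[1]{L^{#1}_{\infty\omega}}
\newcommand{\Ci}[1]{C^{#1}_{\infty\omega}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Hs}{\mathscr{H}}
\DeclareMathOperator{\dom}{dom}

\title[Pebbles and Operations]{Pebbles and Operations:\\
The Failure of Homomorphism Preservation for Fixed-Point Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Rossman's theorem, a first-order query that is closed under homomorphisms
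of finite relational structures needs neither negation nor universal
quantifiers. We consider the analogous statement for finite-variable
infinitary logic, the logic of the pebbling comonad, and refute it in every
vocabulary with a function symbol of arity at least two. There is a sentence
of least fixed-point logic that is preserved under all homomorphisms between
finite structures, but is equivalent in the finite neither to an existential
nor to a positive infinitary sentence, with any finite number of variables.
The proof rests on the fact that pebble games can count in finite distributive
lattices: there, bisimilarity with $k+3$ pebbles implies Kleisli isomorphism
with $k$ pebbles. The case of purely relational vocabularies is left open.
\end{abstract}

\maketitle

\section{Introduction}

The pebbling comonad of Abramsky, Dawar and Wang \cite{ADW17}, and the game
comonads that followed it \cite{AS21}, were axiomatised by Abramsky and Reggio
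by means of arboreal categories \cite{AR23}. For each value $k$ of a resource
parameter, their framework provides a one-sided comparison $\to_k$ of
structures and a bisimilarity relation $\leftrightarrow_k$. The first reflects
the existential positive fragment of a logic, and the second the full logic.
A \emph{homomorphism preservation theorem} connects the two. It says that a
class closed under homomorphisms and under $\leftrightarrow_k$ is closed under
$\to_m$, ideally with $m=k$.

For first-order logic on finite relational structures, such a theorem was
proved by Rossman \cite{Ros08}, after partial results of Atserias, Dawar and
Kolaitis \cite{ADK06}. Rossman later showed that no extra quantifier rank or
variables are needed \cite{Ros25}. The axiomatic treatment in \cite{AR24}
covers quantifier rank over all structures, and modal and guarded logics also
in the finite. It explicitly leaves aside the number of variables.

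For that resource, bisimilarity is equivalence in the infinitary logic
$\Li{k}$. On finite structures the union $\Li{\omega}$ of these logics
contains least fixed-point logic $\LFP$, and its existential positive fragment
contains Datalog. Feder and Vardi \cite{FV03} proved homomorphism preservation
for the existential fragment of $\Li{\omega}$. Dawar and Kreutzer \cite{DK08}
found a homomorphism-closed $\LFP$ query that is not expressible in Datalog,
but this does not exclude an infinitary existential positive definition. As
far as we know, the following has remained unanswered:

\vspace{0.5em}
\begin{center}
\fbox{\parbox{0.86\textwidth}{\centering Is every homomorphism-closed
$\Li{\omega}$-definable class of finite structures definable by an existential
positive sentence of $\Li{\omega}$?}}
\end{center}
\vspace{0.5em}

The classical homomorphism preservation theorem applies to arbitrary
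first-order vocabularies. We show that in this generality the answer is
negative. It is negative for every vocabulary containing a function symbol of
arity at least two, and already for classes definable in $\LFP$
(Theorem~\ref{t:main}). Moreover, the counterexample remains undefinable if we
readmit either negated atoms or universal quantifiers.

The function symbol is essential to our argument. We do \emph{not} settle the
question for purely relational vocabularies, which are the setting of most of
the work cited above.

The main difficulty can be seen by comparison with preservation under
extensions, for which negative results are known \cite{RW95}. There, one can
use universal axioms to impose a linear order, and on ordered structures
$\Li{\omega}$ can express everything. The complement of a homomorphism-closed
class, however, is closed under products, and so a linear order cannot be
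imposed. What we can impose, by passing to a quotient, are the
\emph{identities} satisfied by $\min$ and $\max$. They axiomatise distributive
lattices. Our key observation is that a finite distributive lattice, although
it need not have a definable linear order, still allows a pebble game to count.
Counting suffices to solve linear equations over the reals, and the one-sided
game cannot do this even on chains.

Section~\ref{s:prelim} fixes the logics and games. The counting property of
distributive lattices is proved in Section~\ref{s:counting}, and it is used in
Section~\ref{s:linear} to define a homomorphism-closed class in $\LFP$.
Section~\ref{s:pigeon} supplies the lower bound, and Section~\ref{s:single}
reduces the vocabulary to one operation. Section~\ref{s:main} contains the
main theorem, its arboreal form, and a general transfer principle from counting
logic.

\section{Preliminaries}\label{s:prelim}

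We refer to \cite{Lib04} for finite model theory. Arboreal categories are
needed only to interpret the results, and not to prove them.

\subsection{Structures and logics}
A \emph{vocabulary} is a finite set of relation, function and constant
symbols. Function symbols denote total operations. A \emph{homomorphism}
preserves relations and commutes with operations and constants. An
\emph{embedding} is an injective homomorphism that reflects relations.
Substructures are induced. Unless stated otherwise, structures are finite and
non-empty.

The formulas of $\Li{k}$ use at most $k$ variables. They are built from atomic
formulas by negation, quantifiers, and arbitrary conjunctions and disjunctions.
A formula is \emph{positive} if it contains no negation. It is
\emph{existential} if it contains no universal quantifier and negates only
atoms, and \emph{existential positive} if it is both. Adding counting
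quantifiers to $\Li{k}$ gives $\Ci{k}$.

We allow arbitrarily nested terms in atoms, which makes our lower bounds
stronger. The upper bounds do not rely on this, since terms can be unnested in
any $\LFP$ sentence.

For relational structures $X,Y$ and tuples $\bar a,\bar b$ of equal length at
most $k$, we write $(X,\bar a)\equiv^k(Y,\bar b)$ if the tuples satisfy the
same formulas of $\Li{k}$. This relation is preserved when the same entries are
permuted or deleted on both sides, and also when they are repeated, up to
length $k$. If the tuples have length less than $k$, it has the
\emph{extension property}: for each $a\in X$ there is $b\in Y$ with
$(X,\bar a,a)\equiv^k(Y,\bar b,b)$.

\begin{thm}\label{t:known}
The following hold over finite relational structures.
\begin{enumerate}[label=(\alph*)]
\item\label{kv} \textup{(\cite{KV92})} Every $\LFP$ formula is equivalent to a
formula of $\Li{k}$, for some $k$.
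\item\label{av} \textup{(\cite{AV95,DLW95})} For each $k$, there is an $\LFP$
formula that defines in every structure a linear preorder on $k$-tuples whose
associated equivalence relation is $\equiv^k$.
\item\label{iv} \textup{(\cite{Imm86,Var82})} Every polynomial-time property of
linearly ordered structures is definable in $\LFP$.\qed
\end{enumerate}
\end{thm}

Let $\theta$ be an equivalence relation on $X$ that is compatible with the
operations. The \emph{quotient} $X/\theta$ carries the induced operations and
the images of the relations of $X$. The next lemma is standard.

\begin{lem}\label{l:quotient}
Suppose that $\theta$ is uniformly definable in $\LFP$. For every $\LFP$
sentence $\psi$, there is an $\LFP$ sentence that holds in $X$ exactly when
$\psi$ holds in $X/\theta$.
\end{lem}
\begin{proof}
Replace each equation $s=t$ by $\theta(s,t)$. For $R$ in the vocabulary,
replace $R(\bar t)$ by
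$\exists\bar y\,(R(\bar y)\wedge\bigwedge_i\theta(y_i,t_i))$, with $\bar y$
fresh. By induction, each subformula and each stage of each fixed point now
defines the preimage of what it originally defined in $X/\theta$.
\end{proof}

\subsection{Systems of partial homomorphisms}
We present Duplicator's one-sided strategies in the usual way, as families of
partial maps; cf.\ \cite{KV95}.

\begin{defi}
An \emph{$m$-system} from $X$ to $Y$ is a non-empty set $\Hs$ of homomorphisms
from substructures of $X$ to $Y$ with the following property. Given $h\in\Hs$,
a set $S\subseteq\dom h$ with $|S|<m$, and $x\in X$, some $h'\in\Hs$ is defined
on $S\cup\{x\}$ and agrees with $h$ on $S$.
\end{defi}

\begin{lem}\label{l:systems}
Let $\Hs$ be an $m$-system from $X$ to $Y$, and let $\varphi$ be a sentence of
$\Li{m}$ that holds in $X$. Then $\varphi$ holds in $Y$ in each of the
following cases:
\begin{enumerate}[label=(\alph*)]
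\item\label{ep} $\varphi$ is existential positive.
\item\label{ex} $\varphi$ is existential and every member of $\Hs$ is an
embedding.
\item\label{pos} $\varphi$ is positive and every member of $\Hs$ is onto $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
We show by induction on subformulas $\psi$ that $X\models\psi(\bar a)$ implies
$Y\models\psi(h\bar a)$, for all $h\in\Hs$ and all $\bar a$ in $\dom h$. Atoms
are preserved because $\dom h$ is a substructure and $h$ is a homomorphism. In
case~\ref{ex}, negated atoms are preserved too. Conjunctions and disjunctions
are immediate.

A formula $\exists x\,\psi$ has fewer than $m$ free variables. We can therefore
replace $h$ by some $h'$ that agrees with it on their values and is defined on
a witness.

Finally, in case~\ref{pos}, suppose that $X\models\forall x\,\psi(\bar a,x)$.
Every element of $Y$ is $h(a)$ for some $a\in\dom h$, and the induction
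hypothesis gives $Y\models\psi(h\bar a,h(a))$.
\end{proof}

\subsection{The pebbling adjunction}\label{s:adj}
For a $\sigma$-structure $X$, let $X^{\mathrm{gr}}$ be the relational structure
obtained by replacing operations and constants with their graphs. As a functor
between the categories of all structures, finite or not, $(-)^{\mathrm{gr}}$
has a left adjoint, given by generators and relations. We compose this
adjunction with the pebbling adjunction with equality of \cite[\S7.1]{AR23}.
The result is a resource-indexed arboreal adjunction over the category of
$\sigma$-structures.

Write $X\to_k Y$, $X\leftrightarrow_k Y$ and $X\cong_k Y$ if the images of $X$
and $Y$ under the $k$th right adjoint are related by a morphism, a bisimulation
and an isomorphism, respectively. For finite structures these relations have
the following descriptions \cite{ADW17,AS21,AR23}:
\begin{itemize}
\item $X\to_k Y$ if and only if Duplicator wins the existential positive
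$k$-pebble game from $X^{\mathrm{gr}}$ to $Y^{\mathrm{gr}}$. In particular, it
holds if there is a $k$-system from $X$ to $Y$.
\item $X\leftrightarrow_k Y$ if and only if
$X^{\mathrm{gr}}\equiv^k Y^{\mathrm{gr}}$.
\item $X\cong_k Y$ if and only if $X^{\mathrm{gr}}$ and $Y^{\mathrm{gr}}$
satisfy the same sentences of $\Ci{k}$.
\end{itemize}

\section{Counting in Distributive Lattices}\label{s:counting}

In this section the vocabulary is relational and contains a binary symbol
$\leq$.

\begin{defi}
A structure is \emph{distributive} if $\leq$ is the order of a distributive
lattice on its universe. Nothing is required of the other relations.
\end{defi}

We write $\sqcap$ and $\sqcup$ for meet and join, and $[u,v]$ for the set of
all $x$ with $u\leq x\leq v$. Two pebbles are enough to mark an interval, and
the following elementary fact lets Spoiler take an interval apart.

\begin{lem}\label{l:split}
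Let $u<v$ in a finite distributive lattice. There are $p,q\in[u,v]$ such that
$[u,v]$ is the disjoint union of $[u,q]$ and $[p,v]$.
\end{lem}
\begin{proof}
Choose $p$ minimal with $u<p\leq v$. Let $q$ be the join of all $x\in[u,v]$
such that $x\sqcap p=u$. By distributivity, $q\sqcap p=u$. Hence $p\not\leq q$,
and the two intervals are disjoint. For $x\in[u,v]$, minimality of $p$ shows
that $x\sqcap p$ is either $u$ or $p$. In the first case $x\leq q$, and in the
second $p\leq x$.
\end{proof}

\begin{prop}\label{p:bijection}
Let $X,Y$ be distributive structures with
$(X,\bar a)\equiv^k(Y,\bar b)$, where the tuples have length $r$ and
$k\geq\max(5,r+4)$. There is a bijection $g\colon X\to Y$ such that
\begin{equation}\label{eq:types}
(X,\bar a,x)\equiv^k(Y,\bar b,g(x))
\end{equation}
for all $x\in X$.
\end{prop}
\begin{proof}
We first prove a statement about intervals. Suppose that $u\leq v$ and
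\[
(X,\bar a,u,v)\equiv^k(Y,\bar b,u',v').
\]
We claim that there is a bijection $g\colon[u,v]\to[u',v']$
satisfying~\eqref{eq:types}. The proof is by induction on the cardinality of
$[u,v]$.

If $u=v$, then $u'=v'$ and we put $g(u)=u'$. Otherwise, take $p,q$ as in
Lemma~\ref{l:split}. Since $r+4\leq k$, two applications of the extension
property give $p',q'\in Y$ with
\[
(X,\bar a,u,v,p,q)\equiv^k(Y,\bar b,u',v',p',q').
\]
That $[u,v]$ is the disjoint union of $[u,q]$ and $[p,v]$ is expressed by a
first-order formula with four free variables and one bound variable. As
$k\geq5$, the interval $[u',v']$ is the disjoint union of $[u',q']$ and
$[p',v']$. Deleting and permuting entries, we obtain
\[
(X,\bar a,u,q)\equiv^k(Y,\bar b,u',q')
\quad\text{and}\quad
(X,\bar a,p,v)\equiv^k(Y,\bar b,p',v').
\]
Both $[u,q]$ and $[p,v]$ are non-empty, so both are smaller than $[u,v]$. The
induction hypothesis yields bijections $[u,q]\to[u',q']$ and
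$[p,v]\to[p',v']$ satisfying~\eqref{eq:types}. Their union proves the claim.

Now let $u$ and $v$ be the least and greatest elements of $X$, and choose
$u',v'$ by the extension property. Being least and being greatest are
expressible with two variables. So $[u',v']=Y$, and the claim gives the
required bijection.
\end{proof}

It follows that, on distributive structures, the two finest comparisons of
Section~\ref{s:adj} agree up to a shift of the resource parameter.

\begin{thm}\label{t:collapse}
For distributive structures $X,Y$ and $k\geq2$,
\[
X\leftrightarrow_{k+3}Y\ \Longrightarrow\ X\cong_k Y\ \Longrightarrow\
X\leftrightarrow_k Y.
\]
\end{thm}
\begin{proof}
The second implication holds for all structures. For the first, we use Hella's
bijective $k$-pebble game, which characterises equivalence in $\Ci{k}$
\cite{Hel96}. Duplicator keeps the pebbled tuples $\equiv^{k+3}$-equivalent.
Whenever a bijection is requested, at most $k-1$ pairs of pebbles are on the
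board. Proposition~\ref{p:bijection} then supplies a bijection that maintains
the invariant.
\end{proof}

\begin{exa}
Distributivity cannot be weakened to modularity. Let $M_n$ be the lattice
consisting of a bottom, a top, and $n$ pairwise incomparable elements. Then
$M_n\leftrightarrow_k M_{n+1}$ for $n\geq k$, although the two lattices have
different cardinalities.
\end{exa}

\begin{rem}
Boolean algebras are a familiar means of gaining access to the cardinality of a
set, as in Gurevich's example on order-invariance \cite[Chapter~5]{Lib04}.
There one counts atoms. Proposition~\ref{p:bijection} counts arbitrary
definable sets of lattice elements. We need this because homomorphisms do not
preserve atoms.
\end{rem}

\section{Linear Systems}\label{s:linear}

Let $\Add$ and $\One$ be relation symbols of arities three and one.

\begin{defi}
Let $X$ be a structure whose vocabulary contains $\Add$ and $\One$. A
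\emph{solution} of $X$ is a map $f\colon X\to\mathbb{R}$ such that
\[
f(x)+f(y)=f(z)\ \text{ for all }(x,y,z)\in\Add,
\qquad f(x)=1\ \text{ for all }x\in\One.
\]
We call $X$ \emph{solvable} if it has a solution.
\end{defi}

A solution is not required to respect any order or operation that $X$ may
carry.

\subsection{Symmetric solutions}
It is known that solutions of linear systems can be averaged over an equitable
partition \cite{GKMS14}, and that linear algebra over $\mathbb{Q}$ is available
in fixed-point logic with counting \cite{DGHL09}. In a distributive structure,
the averaging can be done over types in a logic \emph{without} counting.

\begin{prop}\label{p:average}
Let $X$ be a distributive structure in the vocabulary $\{\leq,\Add,\One\}$.
Write $x\sim x'$ for $(X,x)\equiv^6(X,x')$. Then $X$ is solvable if and only if
$X/{\sim}$ is solvable.
\end{prop}
\begin{proof}
A solution of $X/{\sim}$, composed with the quotient map, is a solution of $X$.
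Conversely, let $f$ be a solution of $X$. For each class $[x]$, let
$\bar f([x])$ be the mean of $f$ over $[x]$. We show that $\bar f$ is a
solution of $X/{\sim}$.

If $x\in\One$, then $[x]\subseteq\One$, and so $\bar f([x])=1$.

Let $\bar t=(t_1,t_2,t_3)\in\Add$, and let $T$ be the set of triples $\bar s$
with $(X,\bar s)\equiv^6(X,\bar t)$. Then $T\subseteq\Add$, and the $i$th
projection maps $T$ into $[t_i]$. We claim that all fibres of $T\to[t_i]$ have
the same cardinality.

By symmetry it suffices to treat $i=1$. Let $x,x'\in[t_1]$.
Proposition~\ref{p:bijection} with $r=1$ gives a permutation $g$ of $X$ such
that $(X,x,y)\equiv^6(X,x',g(y))$ for all $y$. For each $y$, the case $r=2$
gives a permutation $g_y$ of $X$ such that
\[
(X,x,y,z)\equiv^6(X,x',g(y),g_y(z))
\]
for all $z$. The map $(y,z)\mapsto(g(y),g_y(z))$ is a permutation of $X^2$, and
it carries the fibre over $x$ onto the fibre over $x'$. This proves the claim.

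Consequently, the mean of $f(s_i)$ over $\bar s\in T$ is $\bar f([t_i])$.
Averaging the equations $f(s_1)+f(s_2)=f(s_3)$ over $T$, we get
$\bar f([t_1])+\bar f([t_2])=\bar f([t_3])$.
\end{proof}

\begin{cor}\label{c:lfp}
There is an $\LFP$ sentence that holds in a distributive
$\{\leq,\Add,\One\}$-structure exactly when the structure is not solvable.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:known}\ref{av} with $k=6$, and restrict the preorder to
constant tuples. This gives an $\LFP$-definable linear preorder $\preceq$ on
$X$ whose associated equivalence is $\sim$. The quotient of
$(X,\preceq,\Add,\One)$ by $\sim$ is linearly ordered.

Solvability of linear equations with integer coefficients over $\mathbb{R}$ is
decidable in polynomial time. By Theorem~\ref{t:known}\ref{iv} and
Lemma~\ref{l:quotient}, some $\LFP$ sentence therefore expresses in $X$ that
$X/{\sim}$ is not solvable. Now use Proposition~\ref{p:average}.
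\end{proof}

\subsection{The distributive reflection}
Let $\tau=\{\sqcap,\sqcup,\Add,\One\}$, where $\sqcap$ and $\sqcup$ are binary
function symbols. In a $\tau$-structure they denote arbitrary operations.

Fix a finite set of identities axiomatising distributive lattices. For a
$\tau$-structure $X$, let $\approx$ be the least congruence of
$(X,\sqcap,\sqcup)$ that contains $(s(\bar a),t(\bar a))$ for each of these
identities $s=t$ and each tuple $\bar a$. Put
\[
X^\flat=X/{\approx}.
\]
The operations of $X^\flat$ are those of a distributive lattice, whose order is
defined by $x\sqcap y=x$. If $X$ is already a distributive lattice, then
$X^\flat=X$.

\begin{defi}
Let $\U$ be the class of finite $\tau$-structures $X$ such that $X^\flat$ is
not solvable.
\end{defi}

\begin{thm}\label{t:upper}
The class $\U$ is definable in $\LFP$ and is closed under homomorphisms between
finite $\tau$-structures.
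\end{thm}
\begin{proof}
The relation $\approx$ is generated from instances of finitely many identities
by reflexivity, symmetry, transitivity and compatibility with the two
operations. It is thus the least fixed point of a positive first-order formula.
Definability of $\U$ follows from Corollary~\ref{c:lfp} and
Lemma~\ref{l:quotient}.

Let $h\colon X\to Y$ be a homomorphism. The kernel of the composite
$X\to Y\to Y^\flat$ is a congruence containing all instances of the identities,
so it contains $\approx$. Hence $h$ induces a map
$h^\flat\colon X^\flat\to Y^\flat$. It preserves $\Add$ and $\One$, because
the relations of $X^\flat$ are the images of those of $X$. If $f$ is a solution
of $Y^\flat$, then $f\circ h^\flat$ is a solution of $X^\flat$. So $X\in\U$
implies $Y\in\U$.
\end{proof}

\begin{rem}\label{r:total}
This is where function symbols are needed. With ternary relations in place of
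$\sqcap$ and $\sqcup$, a quotient could still make the operations
single-valued, but it could not make them total.
\end{rem}

\section{Pigeonhole Structures}\label{s:pigeon}

Fix $m\geq1$. We construct $m$-systems that lead out of $\U$. The equations
express the pigeonhole principle, and Duplicator follows the well-known
strategy of maintaining a partial matching; cf.\ \cite{AD08}. That linear
equations resist local consistency goes back to \cite{FV98}. The point to check
is that the lattice operations are of no help to Spoiler.

We regard a linearly ordered set as a lattice under $\min$ and $\max$. Every
non-empty subset is then closed under the operations, and every monotone map
between two such lattices commutes with them.

\subsection{The structures}
Consider a grid with rows $1,\dots,m+1$ and columns $1,\dots,m$. For each row
$i$ and each column $j$, we write down the equations
\begin{align*}
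r_{i0}+r_{i0}&=r_{i0}, & r_{i,j-1}+x_{ij}&=r_{ij}, & r_{im}&=1,\\
s_{0j}+s_{0j}&=s_{0j}, & s_{i-1,j}+x_{ij}&=s_{ij}, & s_{m+1,j}&=1.
\end{align*}
Let $V$ be the set of variables that occur in them. We say that $r_{ij}$ lies
on row $i$, that $s_{ij}$ lies on column $j$, and that $x_{ij}$ lies on both.
Rows and columns are called \emph{lines}.

Fix a linear order on $V$. Each of the following three $\tau$-structures is
linearly ordered. Each has an additional least element $d$, which occurs in no
tuple of $\Add$ or $\One$.
\begin{itemize}
\item $A_m$ has universe $\{d\}\cup V$. Its relations $\Add$ and $\One$ list
the equations above.
\item $A_m^+$ is obtained from $A_m$ by inserting, for each $a\in V$, an
element $a^0$ immediately below $a$ and an element $a^1$ immediately above it.
The relations $\Add$ and $\One$ are unchanged.
\item $B_m$ has universe $\{d\}\cup(V\times\{0,1\})$, with $V\times\{0,1\}$
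ordered lexicographically. The triple $((a,u),(b,v),(c,w))$ is in $\Add$ if
$(a,b,c)\in\Add$ in $A_m$ and $u+v=w$ in $\mathbb{Z}$. The element $(a,u)$ is
in $\One$ if $a\in\One$ in $A_m$ and $u=1$.
\end{itemize}

\begin{lem}\label{l:in-out}
The structures $A_m$ and $A_m^+$ belong to $\U$, and $B_m$ does not.
\end{lem}
\begin{proof}
Linear orders are distributive lattices, so each structure equals its own
reflection. In a solution of $A_m$ or $A_m^+$, the variables $x_{ij}$ would sum
to $1$ along every line. Their total would then be both $m+1$ and $m$. On the
other hand, $(a,u)\mapsto u$ and $d\mapsto0$ is a solution of $B_m$.
\end{proof}

\subsection{The strategies}
Call a map \emph{strict} if it is defined on $d$ and sends $d$, and no other
element, to $d$.

\begin{prop}\label{p:lower}
There is an $m$-system of strict embeddings from $A_m$ to $B_m$, and an
$m$-system of strict surjections from $A_m^+$ to $B_m$.
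\end{prop}
\begin{proof}
A \emph{matching} is a set $\mu$ of cells of the grid, no two of them on the
same line. Let $V_\mu$ be the set of variables that lie on some line meeting
$\mu$. Define $v_\mu\colon V_\mu\to\{0,1\}$ as follows:
\begin{itemize}
\item $v_\mu(x_{ij})=1$ if and only if $(i,j)\in\mu$;
\item $v_\mu(r_{ij})=1$ if and only if $(i,j')\in\mu$ for some $j'\leq j$;
\item $v_\mu(s_{ij})=1$ if and only if $(i',j)\in\mu$ for some $i'\leq i$.
\end{itemize}
These maps have two properties.
\begin{enumerate}[label=(\roman*)]
\item\label{sat} \emph{The map $v_\mu$ satisfies every equation whose variables
are all in $V_\mu$.} Indeed, such an equation contains a variable $r_{ij}$ or
$s_{ij}$, so the line of that variable contains exactly one cell of $\mu$.
Along this line, $v_\mu$ records the indicator of that cell and its partial
sums.
\item\label{mono} \emph{If $\mu'\subseteq\mu$, then $v_\mu$ extends
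$v_{\mu'}$.} Indeed, the values along a line meeting $\mu'$ depend only on the
matched cell of that line, which is the same for $\mu$ and $\mu'$.
\end{enumerate}

Define $h_\mu\colon\{d\}\cup V_\mu\to B_m$ by $h_\mu(d)=d$ and
$h_\mu(a)=(a,v_\mu(a))$. This map is strict, injective and monotone. It
preserves $\Add$ and $\One$ by~\ref{sat}, and it reflects them by the
definition of $B_m$. So it is an embedding of a substructure of $A_m$.

We check that the maps $h_\mu$ form an $m$-system. Let
$S\subseteq\dom h_\mu$ with $|S|<m$, and let $a\in A_m$. For each variable in
$S$, choose a cell of $\mu$ on a line through that variable. The chosen cells
form a matching $\mu'\subseteq\mu$ with $|\mu'|<m$ and
$S\subseteq\dom h_{\mu'}$.

If $a\in\dom h_{\mu'}$, put $\nu=\mu'$. Otherwise, $a$ lies on a line that
misses $\mu'$. Since $|\mu'|<m$, some line in the other direction also misses
$\mu'$. Let $\nu$ be $\mu'$ together with the cell in which these two lines
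cross. In both cases $h_\nu$ is defined on $S\cup\{a\}$, and it agrees with
$h_\mu$ on $S$ by~\ref{mono}.

For the second assertion, extend each $h_\mu$ by $a^0\mapsto(a,0)$ and
$a^1\mapsto(a,1)$, for all $a\in V$. The extension is strict, monotone and onto
$B_m$. It is a homomorphism because the new elements occur in no tuple of
$\Add$ or $\One$. The new values do not depend on $\mu$, so the extended maps
form an $m$-system from $A_m^+$ to $B_m$.
\end{proof}

\begin{cor}\label{c:tau}
No existential sentence and no positive sentence of $\Li{m}$ defines $\U$.
\end{cor}
\begin{proof}
Combine Proposition~\ref{p:lower} with Lemmas~\ref{l:systems}
and~\ref{l:in-out}.
\end{proof}

\begin{rem}
The three structures have $O(m^2)$ elements. Thus an existential or positive
sentence that agrees with $\U$ on all structures with at most $n$ elements
needs $\Omega(\sqrt n)$ variables.
\end{rem}

\section{A Single Operation}\label{s:single}

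Let $\sigma$ be any vocabulary containing a function symbol $F$ of arity at
least two. We transport the example to $\sigma$ by currying. Write
$x\cdot y$, or simply $xy$, for $F(x,y,\dots,y)$. Products associate to the
left.

\subsection{Decoding}
An element $z$ of a $\sigma$-structure $Z$ is a \emph{base point} if
$z\cdot(z\cdot z)=z$. Given a base point $z$, put
\[
c_0=z,\qquad c_{i+1}=c_i\cdot c_i\quad(0\leq i<7),\qquad
e(x)=c_1\cdot(c_1\cdot x).
\]
Let $Z_z$ be the $\tau$-structure with universe $\{e(x)\mid x\in Z\}$ and
\begin{align*}
x\sqcap y&=e(c_2xy), & (x,y,w)\in\Add&\iff c_4xyw=c_5xyw,\\
x\sqcup y&=e(c_3xy), & x\in\One&\iff c_6x=c_7x.
\end{align*}

\begin{defi}
Let $\U_\sigma$ be the class of finite $\sigma$-structures $Z$ that have a base
point $z$ with $Z_z\in\U$.
\end{defi}

\begin{lem}\label{l:sigma-upper}
The class $\U_\sigma$ is definable in $\LFP$ and is closed under homomorphisms
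between finite $\sigma$-structures.
\end{lem}
\begin{proof}
The universe, operations and relations of $Z_z$ are first-order definable in
$Z$ from $z$. Substitute these definitions in the sentence of
Theorem~\ref{t:upper}, and quantify existentially over base points. The result
defines $\U_\sigma$.

A homomorphism $h\colon Z\to Z'$ commutes with terms and preserves equations.
It therefore sends a base point $z$ to a base point, and it restricts to a
homomorphism $Z_z\to Z'_{h(z)}$. Closure under homomorphisms now follows from
Theorem~\ref{t:upper}.
\end{proof}

\subsection{Encoding}
Let $D$ be a $\tau$-structure with a distinguished element $d$. Put
\[
(n_1,\dots,n_7)=(1,2,2,3,3,1,1).
\]
An \emph{expression} is a formal tuple $\langle i;a_1,\dots,a_j\rangle$ with
$1\leq i\leq7$, $0\leq j\leq n_i$ and entries $a_1,\dots,a_j\in D$. It is
\emph{incomplete} if $j<n_i$. When $j=0$ we write $\langle i\rangle$.

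The universe of the $\sigma$-structure $M(D)$ consists of the elements of $D$
and the expressions, subject to the identifications
\begin{gather*}
\langle1;a\rangle=a,\qquad
\langle2;a,b\rangle=a\sqcap b,\qquad
\langle3;a,b\rangle=a\sqcup b,\\
\langle4;a,b,c\rangle=\langle5;a,b,c\rangle\ \text{ if }(a,b,c)\in\Add,\qquad
\langle6;a\rangle=\langle7;a\rangle\ \text{ if }a\in\One.
\end{gather*}
These do not involve incomplete expressions, and they do not identify distinct
elements of $D$. We may therefore define a product by the following mutually
exclusive clauses:
\begin{enumerate}[label=(P\arabic*)]
\item $\langle i;\bar a\rangle\cdot b=\langle i;\bar a,b\rangle$ if
$\langle i;\bar a\rangle$ is incomplete and $b\in D$.
\item $d\cdot d=\langle1\rangle$.
\item $\langle i\rangle\cdot\langle i\rangle=\langle i+1\rangle$ for $i<7$.
\item $x\cdot y=d$ in all other cases.
\end{enumerate}
Put $F(x_1,x_2,\dots)=x_1\cdot x_2$. All other operations and all constants of
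$\sigma$ take the value $d$, and all relations of $\sigma$ are empty.

\begin{lem}\label{l:decode}
The only base point of $M(D)$ is $d$, and $M(D)_d=D$. Hence $M(D)\in\U_\sigma$
if and only if $D\in\U$.
\end{lem}
\begin{proof}
We have $d\cdot(d\cdot d)=d\cdot\langle1\rangle=d$. If $x=\langle i\rangle$
with $i<7$, then
$x\cdot(x\cdot x)=\langle i\rangle\cdot\langle i+1\rangle=d\neq x$. For any
other $x\neq d$ we have $x\cdot x=d$. Then $x\cdot d$ is either $d$ or the
result of adding an entry to the incomplete expression $x$, and in both cases
it differs from $x$.

For the base point $d$ we get $c_i=\langle i\rangle$ for $1\leq i\leq7$. The
map $e$ fixes each element of $D$. It sends $\langle1\rangle$ to
$\langle1\rangle\cdot\langle2\rangle=d$, and every remaining element to
$\langle1\rangle\cdot d=d$. So its image is $D$. By (P1) and the
identifications, the decoded operations and relations are those of $D$.
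\end{proof}

For a strict homomorphism $h\colon D\to D'$, let $M(h)\colon M(D)\to M(D')$ act
as $h$ on $D$ and entrywise on expressions. This respects the identifications,
because $h$ is a homomorphism.

Since $h$ is strict, a pair of elements falls under the same clause among
(P1)--(P4) as its image. Hence $M(h)$ is a homomorphism. It is onto if $h$ is
onto. It is an embedding if $h$ is an embedding, since $h$ then reflects the
identifications. In particular, if $D_0$ is a substructure of $D$ containing
$d$, we can regard $M(D_0)$ as a substructure of $M(D)$.

\begin{lem}\label{l:lift}
If $\Hs$ is a $3m$-system of strict maps from $D$ to $D'$, then
$\{M(h)\mid h\in\Hs\}$ is an $m$-system from $M(D)$ to $M(D')$.
\end{lem}
\begin{proof}
Let $h\in\Hs$, let $S\subseteq M(\dom h)$ with $|S|<m$, and let $x\in M(D)$.
Each element of $S$ is represented by an expression with at most three entries,
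all in $\dom h$. Let $S_0$ be the set of these entries, so that
$|S_0|\leq3m-3$.

Represent $x$ by an expression too, and add its entries one at a time using the
defining property of $\Hs$. At each step, fewer than $3m$ values have to be
retained. We obtain $h'\in\Hs$ that agrees with $h$ on $S_0$ and is defined on
the entries of $x$. Then $M(h')$ is defined on $S\cup\{x\}$ and agrees with
$M(h)$ on $S$.
\end{proof}

\section{Failure of Preservation}\label{s:main}

We can now answer the question of the Introduction for vocabularies with an
operation of arity at least two.

\begin{thm}\label{t:main}
Let $\sigma$ be a vocabulary containing a function symbol of arity at least
two. There is an $\LFP$ sentence $\varphi$ over $\sigma$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{m:pres} $\varphi$ is preserved under all homomorphisms between
finite $\sigma$-structures.
\item\label{m:ex} $\varphi$ is not equivalent, on finite $\sigma$-structures,
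to any existential sentence of $\Li{\omega}$.
\item\label{m:pos} $\varphi$ is not equivalent, on finite $\sigma$-structures,
to any positive sentence of $\Li{\omega}$.
\end{enumerate}
In particular, the homomorphism preservation theorem fails for $\Li{\omega}$ on
finite $\sigma$-structures.
\end{thm}
\begin{proof}
Let $\varphi$ define $\U_\sigma$. Item~\ref{m:pres} is
Lemma~\ref{l:sigma-upper}.

Fix $m\geq1$. By Lemmas~\ref{l:in-out} and~\ref{l:decode}, $\varphi$ holds in
$M(A_{3m})$ and in $M(A^+_{3m})$, and it fails in $M(B_{3m})$. By
Proposition~\ref{p:lower} and Lemma~\ref{l:lift}, there is an $m$-system of
embeddings from $M(A_{3m})$ to $M(B_{3m})$. There is also an $m$-system of
surjections from $M(A^+_{3m})$ to $M(B_{3m})$. By Lemma~\ref{l:systems}, no
existential or positive sentence of $\Li{m}$ is equivalent to $\varphi$. As $m$
was arbitrary, items~\ref{m:ex} and~\ref{m:pos} follow.

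The last assertion follows from Theorem~\ref{t:known}\ref{kv}.
\end{proof}

For the arboreal adjunction of Section~\ref{s:adj}, this means that no increase
of the resource parameter can compensate for passing from bisimulations to
morphisms.

\begin{cor}\label{c:arboreal}
Let $\sigma$ be as in Theorem~\ref{t:main}. There are a number $k$ and a class
of finite $\sigma$-structures that, among finite structures, is closed under
homomorphisms and under $\leftrightarrow_k$, but is not closed under $\to_m$
for any $m$.
\end{cor}
\begin{proof}
After unnesting its terms, $\varphi$ is an $\LFP$ sentence about
$Z^{\mathrm{gr}}$. By Theorem~\ref{t:known}\ref{kv}, the class $\U_\sigma$ is
closed under $\leftrightarrow_k$ for some $k$. On the other hand,
$M(A_{3m})\to_m M(B_{3m})$ for every $m$, and only the first of these
structures is in $\U_\sigma$.
\end{proof}

\subsection{Transfer from counting logic}
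Linear equations are one instance of a general phenomenon. Every counterexample
to homomorphism preservation in counting logic yields a counterexample without
counting.

Let $\rho$ be a relational vocabulary, and let $\K$ be a class of finite
$\rho$-structures. The reflection $X^\flat$ is defined for
$(\rho\cup\{\sqcap,\sqcup\})$-structures as in Section~\ref{s:linear}. Let
$\K^\flat$ be the class of finite such structures $X$ for which the
$\rho$-reduct of $X^\flat$ is in $\K$.

\begin{thm}\label{t:transfer}
Suppose that $\K$ is closed under homomorphisms between finite structures and
is definable in $\Ci{k}$, with $k\geq2$.
\begin{enumerate}[label=(\alph*)]
\item\label{tr:a} $\K^\flat$ is closed under homomorphisms between finite
structures and is definable in $\Li{\omega}$.
\item\label{tr:b} If $\K^\flat$ is definable by an existential positive
sentence of $\Li{m}$, then $\K$ is closed under $\to_m$.
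\end{enumerate}
\end{thm}
\begin{proof}
For item~\ref{tr:a}, closure under homomorphisms is proved as in
Theorem~\ref{t:upper}. By Theorem~\ref{t:collapse}, whether the $\rho$-reduct
of a distributive structure is in $\K$ depends only on the
$\equiv^{k+3}$-class of that structure. Among finite structures, each such
class is defined by a conjunction of sentences of $\Li{k+3}$. So a single
sentence of $\Li{k+3}$, a disjunction of these conjunctions, expresses
membership.

In this sentence, replace $x\leq y$ by $x\sqcap y=x$. Then translate it as in
Lemma~\ref{l:quotient}, using a definition of $\approx$ in $\Li{\omega}$. Only
boundedly many new variables are needed, and the result defines $\K^\flat$.

For item~\ref{tr:b}, let $A\in\K$ and $A\to_m B$. As $\rho$ is relational, the
partial homomorphisms arising from a winning strategy form an $m$-system $\Hs$
from $A$ to $B$. Order $A$ and $B$ linearly, order the product $A\times B$
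lexicographically, and expand $A$ and $A\times B$ by $\min$ and $\max$.

For $h\in\Hs$, the map $a\mapsto(a,h(a))$ is monotone and preserves the
relations of $\rho$. These maps form an $m$-system between the expansions. The
expansion of $A$ is in $\K^\flat$, so by Lemma~\ref{l:systems}\ref{ep} the
expansion of $A\times B$ is too. Thus $A\times B\in\K$, and the projection to
$B$ shows that $B\in\K$.
\end{proof}

\section{Further Directions}

Theorem~\ref{t:main} shows that no homomorphism preservation theorem for
pebbling adjunctions can hold uniformly over all categories of finite
first-order structures. Several questions remain.

\begin{itemize}
\item The main one is the case of relational vocabularies, where our argument
stops at Remark~\ref{r:total}. Is there a $k$ such that every solvable finite
$\{\Add,\One\}$-structure has a solution that is constant on
$\equiv^k$-classes? If so, Corollary~\ref{c:lfp} holds without the lattice, and
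the reducts of $A_m$ and $B_m$ give a relational counterexample.
\item Proposition~\ref{p:bijection} uses induction on the size of an interval,
and we claim preservation only between finite structures. Is every sentence of
$\Li{\omega}$ that is preserved under homomorphisms between \emph{all}
structures equivalent to an existential positive one?
\item Theorem~\ref{t:collapse} gives a variety of algebras over which
bisimilarity and Kleisli isomorphism agree up to a change of resource. Which
other varieties have this property, and can it be recognised from the arboreal
adjunction alone?
\end{itemize}

\end{document}
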